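# A Kamp theorem for first-order logic with addition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Droste and Zhang conjectured that Ensemble Logic over ℕ is strictly weaker than first-order logic with order and addition on ω-words. We prove that the two logics are effectively equivalent. It already suffices to extend LTL by a next operator with a quantified exponent. Expressive completeness also holds over the integers, and over the rationals and reals for finitely variable signals, but it fails for arbitrary signals in dense time. We further obtain an exact automaton model, a decidable description of the definable ω-regular languages, completeness theorems for timed words and Euclidean space, and the exact degree of satisfiability in real time.

## 1. Background and results

Kamp's theorem, in the form of Gabbay, Pnueli, Shelah and Stavi, says that LTL and FO(<) define the same ω-languages [K, GPSS]. Hunter, Ouaknine and Worrell proved a metric analogue over the reals, for first-order logic with addition of rational *constants* [HOW]. We treat addition of *variables*.

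Zhang's Ensemble Logic (EL) [Z] has quantified displacements and window lengths, but no equality or comparison of terms. The best previous bounds on its expressive power are due to Droste and Zhang [DZ]:

$$\mathrm{FO}(<)\subsetneq \mathrm{EL}(\mathbb N)\subseteq \mathrm{FO}(<,+).$$

They also showed that EL(ℕ) is incomparable with the ω-regular languages and has $\Sigma^1_1$-complete satisfiability. They conjectured that the second inclusion is proper; see [Z, §5]. This conjecture and the search for an automaton model form the first open problem in [Z, §9]. We refute the conjecture and give such a model.

**Theorem A.** For $L\subseteq\Sigma^\omega$ the following are effectively equivalent.

1. $L$ is definable in $\mathrm{FO}(<,+)$.
2. $L$ is definable in $\mathrm{EL}(\mathbb N)$.
3. $L$ is definable in LTL extended by $\mathsf X^x$ ("after exactly $x$ steps") and quantifiers over $x\in\mathbb N$. Until-depth two suffices.
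4. $L$ is accepted by a very weak one-way alternating multi-head automaton, as defined in §4.

**Theorem B.** Over each of $\mathbb N,\mathbb Z,\mathbb Q_{\ge0},\mathbb Q,\mathbb R_{\ge0},\mathbb R$, the logics EL and $\mathrm{FO}(<,+)$ are effectively equivalent on finitely variable signals.

Thus past windows, subtraction and comparison of terms add no expressive power at the origin of such signals. This answers the expressiveness part of Problem 6 of [Z] for these signals.

**Theorem C (sharpness).**

1. Over each of the four dense domains, Theorem B fails for arbitrary signals, even with two letters.
2. Over ℕ, EL without windows is not expressively complete.
3. Over ℕ, no fragment of EL with a bounded number of variable names is expressively complete.

Section 6 proves completeness for timed words and Euclidean space. In particular, metric temporal logic (MTL) is definable in both window geometries of [Z], which answers Problem 2. Section 7 shows that satisfiability for $\mathrm{EL}(\mathbb R_{\ge0})$ is $\Sigma^2_1$-complete. Problem 4 asks for this degree; the known lower bound was $\Sigma^1_1$.

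**Idea of the proof.** EL can say that two positions have the same suffix. Unless the signal is ultimately periodic, this is equality of positions. In the periodic case, we use the lexicographically least suffix as a marker, as in the theory of Lyndon words. Shifting the marker names each suffix in the periodic part, and until orders these names. This recovers order and addition on an initial segment. A Feferman–Vaught argument [FV] then confines the whole first-order sentence to that segment.

## 2. Definitions

Let $M$ be one of the six domains of Theorem B. Call $\mathbb N,\mathbb Q_{\ge0},\mathbb R_{\ge0}$ *forward* and the others *signed*. Intervals are intervals of $M$.

A *signal* is a map $\alpha:M\to\Sigma$ with $\Sigma$ finite. It is *finitely variable* if there is a set $Z\subseteq M$, finite in each bounded interval, such that $\alpha$ is constant on every interval disjoint from $Z$. This covers all signals over ℕ and ℤ, and all labelled interval ensembles of [Z].

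*Terms* are sums of variables and constants from $M\cap\mathbb Q$. The logic $\mathrm{FO}(<,+)$ has atoms $u<v$ and $P_a(u)$, the latter meaning $\alpha(u)=a$. Equality is an abbreviation.

EL has letters as atoms, Boolean connectives, quantifiers over *points* (elements of $M$) and *lengths* (positive elements), and three modalities. At a point $y$:

- $\varphi_u$ says that $\varphi$ holds at $y+u$;
- $\Diamond_t\varphi$ says that $\varphi$ holds somewhere in the *window* $[y,y+t)$;
- $\Box_t\varphi$ says that $\varphi$ holds throughout that window.

The bound $t$ must contain a positive constant or a length variable. In signed domains, point terms enter bounds through their absolute values. For a closed formula, $\alpha\models\varphi$ means truth at $0$. These clauses translate EL into $\mathrm{FO}(<,+)$, so only the converse needs proof.

With a fresh length variable $n$, put

$$\varphi\,\mathsf U^+\psi:=\exists n\,(\Box_n\varphi\wedge\psi_n),\qquad \varphi\,\mathsf U\,\psi:=\psi\vee(\varphi\,\mathsf U^+\psi).$$

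Over a forward domain, *core formulas* are built from letters by Boolean connectives, $\mathsf U^+$, displacement, point quantifiers, and $\Diamond_c$ with constant $c$. Over ℕ this is the logic of Theorem A(3): displacement by a sum is iterated displacement, and $\Diamond_c$ is a finite disjunction.

## 3. Expressive completeness

In §§3.1–3.5 the domain is forward, and we translate $\mathrm{FO}(<,+)$ into core formulas. Bound variables in definitions are always fresh.

### 3.1 Suffix equivalence

Write $x\sim y$ if $\alpha(x+z)=\alpha(y+z)$ for all $z\in M$. This is a congruence of $(M,+)$, and $[x]$ denotes the class of $x$. Truth at a point depends only on the suffix there, and free variables of core formulas occur only in displacements. Induction therefore gives the following.

**Invariance.** The truth of a core formula does not change when the point of evaluation, or the value of a variable, is replaced by an equivalent point.

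Put

$$T=\{x: x\sim x+h\text{ for some }h>0\},\qquad H=\{x-y:x\sim y\}.$$

Let $D$ be the set of points that are least in their class. A *cycle* is a point $q>0$ with $q\sim 2q$.

**Lemma 1.** For every signal:

1. $T$ is upward closed and $H$ is a group. Distinct points $x,y$ are equivalent iff $x,y\in T$ and $x-y\in H$. In particular, the cycles are the positive elements of $T\cap H$.
2. $D$ is an initial segment of $M$. For each $x\notin D$ there is a cycle $q\le x$.

*Proof.* (1) Since $\sim$ is a congruence, $T$ is upward closed, $H$ is a group, and the stated condition is necessary. For sufficiency, let $x\in T$ and $0<h\in H$. Say $x\sim x+n$ with $n>0$, and $z\sim z+h$. Choose an integer $N\ge0$ with $x+Nn\ge z$. Then
$$x\sim x+Nn\sim x+Nn+h\sim x+h.$$

(2) Let $s<x$ and $s\sim x$. Every $y\ge x$ is equivalent to the smaller point $s+(y-x)$. The least multiple of $x-s$ exceeding $s$ is a cycle, and it is at most $x$. ∎

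Define

$$\mathrm{Eq}(u,v):=\forall z\bigvee_{a\in\Sigma}(a_{u+z}\wedge a_{v+z}),\qquad \mathrm{Tail}:=\exists x\,\mathrm{Eq}(0,x+1).$$

At the origin, $\mathrm{Eq}(u,v)$ says $u\sim v$. The formula Tail holds exactly on $T$.

### 3.2 A definable marker

**Lemma 2.** There is a closed core formula Mark such that, in every finitely variable signal with $T\ne\emptyset$, the points satisfying Mark form exactly one class contained in $T$.

*Proof.* Order $\Sigma$ linearly. Finitely many finitely variable signals are constant on the pieces of a common partition of $M$ into intervals $J_0<J_1<\cdots$, singletons allowed. They can therefore be compared lexicographically as ω-words, and the result does not depend on the partition. This linearly orders the suffixes of $\alpha$. The formula

$$\mathrm{Lex}(x):=\Big(\bigvee_{a\le b}(a_x\wedge b)\Big)\ \mathsf U\ \Big(\bigvee_{a<b}(a_x\wedge b)\Big)$$

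holds at $y$ iff the suffix at $y+x$ is strictly smaller than the suffix at $y$. Put

$$\begin{aligned}
\mathrm{Jump}&:=\mathrm{Tail}\wedge\neg\bigvee_a(a\,\mathsf U^+\top),\\
\mathrm{Cand}&:=\mathrm{Jump}\vee(\mathrm{Tail}\wedge\forall x\,\neg\mathrm{Jump}_x),\\
\mathrm{Mark}&:=\mathrm{Cand}\wedge\neg\exists x\,(\mathrm{Cand}_x\wedge\mathrm{Lex}(x)).
\end{aligned}$$

A jump is a point $y\in T$ such that $\alpha$ is constant on no window $[y,y+n)$. Fix a cycle $q$. Each class in $T$ is unbounded and meets $[q,2q)$. Hence the candidates are the jumps if there are any, and all points of $T$ otherwise. They form a union of unbounded classes, so it suffices to show that there is a least suffix among the candidates.

If time is discrete or a jump exists, only finitely many candidates lie in $[q,2q)$. If $\alpha$ is constant on $[q,\infty)$, then $T$ is a single class. In these cases we are done.

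In the remaining case, the maximal subintervals of $[q,\infty)$ on which $\alpha$ is constant have the form $[s,e)$. Only finitely many start in $[q,2q)$. Let $a$ be the least letter occurring in $[q,\infty)$. If $[s,e)$ carries $a$ and $s<y<e$, then the suffix at $s$ is smaller than the suffix at $y$, because $\alpha(e)>a$. So a least suffix occurs at one of the finitely many starting points $s$. ∎

### 3.3 Arithmetic on $D$

**Lemma 3.** There are core formulas $\mathrm{Rep}(x)$, $\mathrm{In}(u)$ and $\mathrm{Cmp}(u,v)$, computable from the terms $u,v$, with the following meanings at the origin of every finitely variable signal.

1. $\mathrm{Rep}(x)$ holds iff $x$ is equivalent to a point of $D$.
2. If all free variables have values in $D$, then $\mathrm{In}(u)$ holds iff $u\in D$.
3. If, in addition, $u\in D$ or $v\in D$, then $\mathrm{Cmp}(u,v)$ holds iff $u<v$.

*Proof.* Put $\mathrm{At}(d):=\mathrm{Tail}\wedge\mathrm{Mark}_d$. If $T=\emptyset$, this holds nowhere. Otherwise let $y_0$ be a marked point. Then $\mathrm{At}(d)$ holds exactly on the class $T\cap(y_0-d+H)$. Every class in $T$ arises for some $d\in M$.

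Write $x\preceq y$ if some element of $[x]$ is at most every element of $[y]$. Write $x\prec y$ if also $x\not\sim y$. On $D$ these relations are $\le$ and $<$. We claim that $u\preceq v$ is expressed by

$$\begin{aligned}\mathrm{Le}(u,v):={}&\big(\neg\mathrm{Tail}_u\wedge\exists z\,\mathrm{Eq}(u+z,v)\big)\\
&\vee\ \exists d\,\exists e\,\big(\mathrm{At}(d)_u\wedge\mathrm{At}(e)_v\wedge((\neg\mathrm{At}(e))\,\mathsf U\,\mathrm{At}(d))\big).\end{aligned}$$

If $u\notin T$, both the relation and the formula amount to $u\le v$. If $u\in T$ and $v\notin T$, both fail. If $u,v\in T$, the until says that some point of $[u]$ has no point of $[v]$ before it. This proves the claim.

Set $\mathrm{Rep}(x):=\mathrm{Le}(x,x)$, which gives (1). Set $\mathrm{Lt}(u,v):=\mathrm{Le}(u,v)\wedge\neg\mathrm{Eq}(u,v)$, which expresses $u\prec v$.

Next, for $x,y\in D$,

$$x+y\in D\iff x+w\prec x+y\ \text{ for all }w<y.\tag{1}$$

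The forward direction holds because $D$ is an initial segment. For the converse, suppose that the right side holds but $s\sim x+y$ for some $s<x+y$. Then $y>0$, since $x\in D$. If $s\ge x$, the choice $w=s-x$ is a contradiction. If $s<x$, the choice $w=0$ gives an element of $[x]$ that is at most $s$, contradicting $x\in D$.

Now define In by induction on terms. It is $\top$ for a variable and for $0$. For a constant $c>0$ and for sums, put

$$\begin{aligned}
\mathrm{In}(c)&:=\neg\exists d\,\big(\mathrm{At}(d)_c\wedge\Diamond_c\mathrm{At}(d)\big),\\
\mathrm{In}(u+v)&:=\mathrm{In}(u)\wedge\mathrm{In}(v)\wedge\forall w\,\big(\mathrm{Lt}(w,v)\to\mathrm{Lt}(u+w,u+v)\big).
\end{aligned}$$

The first formula says that no point before $c$ is equivalent to $c$. For $v\in D$, we have $w\prec v$ iff $w$ is equivalent to a point below $v$. So equation (1) justifies the second formula.

Finally, put
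$$\mathrm{Cmp}(u,v):=\mathrm{In}(u)\wedge(\mathrm{In}(v)\to\mathrm{Lt}(u,v)).$$
It holds iff $u\in D$ and $u<v$. Part (3) follows because $D$ is an initial segment. ∎

By invariance, $\exists x\,(\mathrm{Rep}(x)\wedge\cdots)$ acts at the origin as a quantifier over $D$.

### 3.4 Bounding all quantifiers by a cycle

Fix a distinguished variable $q$. A *bounded formula* is built by Boolean connectives and quantifiers $\exists y\,(y<q\wedge\cdots)$ from atoms $P_a(u)$, $u\sim v$ and $u<v$. In each comparison $u<v$, at least one side must have constant part $0$.

**Lemma 4.** From an $\mathrm{FO}(<,+)$ sentence $\varphi$ one can compute a bounded formula $\beta(q)$ such that $\alpha\models\varphi\iff\alpha\models\beta(q)$ for every signal $\alpha$ and every cycle $q$ of $\alpha$.

*Proof.* Call a formula *pure* if its atoms have the forms $x_1+x_2=x_3$ and $P_a(x_1)$. Equality, $0$ and $<$ have pure definitions in a forward domain. Over ℕ, so does $1$.

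Write each point uniquely as $x_i=K_iq+y_i$, with $K_i\in\mathbb N$ and $y_i\in[0,q)$. We claim that every pure $\theta(\bar x)$ is effectively equivalent, uniformly in $\alpha$ and the cycle $q$, to a finite disjunction

$$\bigvee_j\big(\pi_j(\bar K)\wedge\beta_j(q,\bar y)\big),\tag{2}$$

where each $\pi_j$ is a formula of Presburger arithmetic and each $\beta_j$ is bounded.

The atom $x_1+x_2=x_3$ becomes
$$(K_1+K_2=K_3\wedge y_1+y_2=y_3)\vee(K_1+K_2+1=K_3\wedge y_1+y_2=y_3+q).$$
Since $q$ is a cycle, the atom $P_a(x_1)$ becomes
$$(K_1=0\wedge P_a(y_1))\vee(K_1>0\wedge P_a(q+y_1)).$$
Disjunctive normal form handles Boolean connectives. The quantifier $\exists x_i$ distributes over the disjunction, and splits into $\exists K_i$ on $\pi_j$ and $\exists y_i<q$ on $\beta_j$. This proves the claim.

Over ℕ we may take $\varphi$ pure. The $\pi_j$ are then Presburger sentences, and deciding them gives $\beta$.

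In dense time, the constant $1$ needs separate treatment because it may be arbitrarily large compared with $q$. Write $\varphi$ as $\theta(1)$ with $\theta(x)$ pure, and apply (2). Presburger subsets of ℕ are effectively ultimately periodic. So we can compute $m\ge1$ such that $\pi_j(K)\leftrightarrow\pi_j(K+m)$ for all $j$ and all $K\ge m$.

Put $\theta'(x):=\theta(mx)$ and $c:=1/m$, so that $\varphi$ is equivalent to $\theta'(c)$. By the choice of $m$,

$$\theta'(x)\leftrightarrow\theta'(x+r)\quad\text{for every cycle }r\text{ and every }x\ge r.\tag{3}$$

It follows that $\theta'$ respects $\sim$ on $[q,\infty)$. Indeed, let $x\ge q$, $h\ge0$ and $x\sim x+h$. Then $q+h$ is also a cycle. For a large integer $N$, equation (3) gives
$$\theta'(x)\iff\theta'(x+Nq)\iff\theta'(x+Nq+q+h)\iff\theta'(x+h).$$

Apply (2) to $\theta'$ with $K=0$ and with $K=1$. This gives bounded formulas $\gamma_0(q,y)$ and $\gamma_1(q,y)$, equivalent for $y<q$ to $\theta'(y)$ and $\theta'(q+y)$. If $c\ge q$, some $y<q$ satisfies $q+y\sim c$. We may therefore take

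$$\beta(q):=\exists y<q\ \Big[(y=c\wedge\gamma_0(q,y))\vee\big(\neg(c<q)\wedge q+y\sim c\wedge\gamma_1(q,y)\big)\Big].\qquad∎$$

### 3.5 Proof of Theorem B for forward domains

Given $\varphi$, we construct core formulas $\psi_1,\psi_2,\psi_3$. On finitely variable signals each implies $\varphi$, and every model of $\varphi$ satisfies one of them. Their disjunction is the translation. When cycles exist, let $g$ be their infimum.

**Case 1: $T=\emptyset$.** Here $\sim$ is equality. In $\varphi$, replace $P_a(u)$ by $a_u$ and $u<v$ by $\neg\exists z\,\mathrm{Eq}(v+z,u)$. Conjoin $\forall x\,\neg\mathrm{Tail}_x$ to obtain $\psi_1$. In any signal, finitely variable or not, $\psi_1$ holds iff $T=\emptyset$ and $\varphi$ holds.

**Case 2: $g>0$.** Take $\beta$ from Lemma 4 and put
$$\beta^+(q):=(0<q)\wedge(q\sim2q)\wedge\beta(q).$$
Let the integer $C\ge1$ bound the sum of the variable coefficients in every term of $\beta^+$. During the evaluation of $\beta^+(q)$, every comparison, including each guard $y<q$, has a side of value at most $Cq$. We rescale so that this side falls into $D$.

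Put $k=2C$. Let $R=\{0,\dots,k-1\}$ in discrete time and $R=\{0\}$ in dense time. Every $x\in M$ is uniquely $k\hat x+r$ with $\hat x\in M$ and $r\in R$. The map $x\mapsto\hat x$ is monotone. Transform $\exists q\,\beta^+(q)$ in four steps.

1. Replace each quantifier $\exists x$, including $\exists q$, by $\bigvee_{r\in R}\exists x'\,(\mathrm{Rep}(x')\wedge\cdots)$, and substitute $kx'+r$ for $x$. In each branch, every term $u$ now has the form $k\hat u+r_u$, where $\hat u$ is a term in the new variables and $r_u\in R$ is a known number.
2. Replace $u<v$ by $\mathrm{Cmp}(\hat u,\hat v)$ if $r_u\ge r_v$, and by $\neg\mathrm{Cmp}(\hat v,\hat u)$ if $r_u<r_v$.
3. Replace $P_a(u)$ by $a_u$, and $u\sim v$ by $\mathrm{Eq}(u,v)$.
4. Add the conjunct $\mathrm{In}(\widehat{Cq})$ directly under the quantifier for $q'$.

Call the result $\psi_2$. The new variables may be taken to range over $D$.

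Suppose that $\widehat{Cq}\in D$. Every $y<q$ then has $\hat y\in D$, so step 1 loses no witness. Every comparison has a rescaled side in $D$, so step 2 is exact by Lemma 3. Hence $\psi_2$ holds iff some $q$ satisfies both $\widehat{Cq}\in D$ and $\beta^+(q)$.

Such a $q$ is a cycle, so $\psi_2$ implies $\varphi$. Conversely, suppose that $\varphi$ holds and $g>0$. Choose a cycle $q<2g$. Then $\widehat{Cq}\le q/2<g$, so $\widehat{Cq}\in D$ by Lemma 1(2). Thus $\psi_2$ holds.

**Case 3: $g=0$.** This occurs only in dense time; over ℕ put $\psi_3=\bot$. Finite variability gives a nondegenerate interval of positive points on which $\alpha$ is constant. Since cycles are arbitrarily small, every positive point is equivalent to a point of this interval. So $\alpha$ has some letter $a$ at $0$ and one letter $b$ at all other points.

There are finitely many such signals. Each is defined by $a\wedge\neg(\top\,\mathsf U^+\neg b)$. The truth of $\varphi$ in each is decidable, by linear arithmetic over ℚ or ℝ. Let $\psi_3$ be the disjunction of the definitions of those that satisfy $\varphi$. ∎

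Over ℕ, Jump is false and Cand can be replaced by Tail. Until then occurs only in Lex and Le, and is nested twice. This proves the equivalence of (1), (2) and (3) in Theorem A.

### 3.6 Proof of Theorem B for signed domains

Over a signed domain, $\mathrm{Eq}(u,v)$ says that translation by $u-v$ preserves $\alpha$. With a length variable $n$, the formula $\exists n\,\mathrm{Eq}(0,n)$ says that $\alpha$ is periodic. We use it to distinguish two cases.

If $\alpha$ is not periodic, Eq is equality and $u<v$ is expressed by $\exists n\,\mathrm{Eq}(u+n,v)$. Translate $\varphi$ atom by atom.

If $\alpha$ is periodic, it is uniformly interpretable in its restriction $\alpha^+$ to the nonnegative points. Represent $x-y$ by the pair $(x,y)$. The signals $\alpha$ and $\alpha^+$ have the same positive periods. So $\alpha(x-y)=a$ iff there are a period $h>0$ of $\alpha^+$ and a point $z\ge0$ with $z+y=x+h$ and $\alpha^+(z)=a$.

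Thus $\varphi$ becomes a sentence about $\alpha^+$, to which §3.5 applies. In the resulting formula, replace each point quantifier $\exists x\,\chi$ by $\chi[x:=0]\vee\exists n\,\chi[x:=n]$, and dually for $\forall$. Only length variables and nonnegative constants remain, so the formula has the same meaning over the signed domain. ∎

## 4. Automata and regular languages

Very weak alternating automata capture LTL [LT]. We give them several heads.

A *very weak one-way alternating multi-head automaton* has $k$ heads, all starting at position $0$. It has a finite linearly ordered set of states, an initial state, a set $F$ of accepting states, and a speed vector $v_s\in\mathbb N^k$ for each state $s$.

The transition $\delta(s,\bar a)$ depends only on the state and the letters under the heads. It is a positive Boolean combination, possibly true or false, of moves $(s',w)$. Such a move enters $s'$ and advances the heads by $w\in\mathbb N^k$. Each move must have $s'<s$ or be the loop $(s,v_s)$.

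Acceptance is defined by the usual game. An infinite play is accepting iff the state in which it eventually stays belongs to $F$. The heads cannot sense one another.

*Proof of the rest of Theorem A.* (3)⇒(4). Rename bound variables apart. Push negations and displacements to the letters, using release as the dual of until. Use one state for each subformula occurrence, and one head for each occurrence of a literal $a_u$ or $\neg a_u$.

An initial move advances that head by the constant part of $u$. A quantifier over $x$ is a loop that moves each head by the coefficient of $x$ in its term. Until and release are the usual loops, moving all heads by $1$. The loops for $\forall$ and release are accepting, and those for $\exists$ and until are rejecting. When a literal is reached at evaluation point $y$, its head is at $y+u$. So the acceptance game is the evaluation game of the formula.

(4)⇒(1). We define acceptance from state $s$ and head positions $\bar i$ by induction on $s$. Let $A(\bar i)$ and $B(\bar i)$ say that the transition is satisfied when the loop is read as false and as true, respectively. The other moves are evaluated by the inductive formulas. Acceptance is expressed by
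$$\exists n\,\big(A(\bar i+nv_s)\wedge\forall m<n\ B(\bar i+mv_s)\big),$$
with the additional disjunct $\forall m\,B(\bar i+mv_s)$ if $s\in F$. Here $m,n$ range over ℕ. Since $v_s$ is constant, this is an $\mathrm{FO}(<,+)$ formula. ∎

Lemma 4 also lets us carry the finite-word characterization of Barrington, Compton, Straubing and Thérien [BCST] over to ω-words.

For an ω-regular $L$, let $h$ be the quotient map of Arnold's congruence. It identifies nonempty words that cannot be distinguished as values of $u$ in the tests $xuyz^\omega\in L$ and $x(uy)^\omega\in L$. This map is computable, has finite image, and recognizes $L$ [A]. Choose $s\ge1$ with $h(\Sigma^s)=h(\Sigma^{2s})$.

**Corollary 5.** For ω-regular $L$, the following conditions are equivalent and decidable.

1. $L$ is EL-definable.
2. The semigroup $h(\Sigma^s)$ contains no nontrivial group.
3. $L$ is definable in FO(<) with the predicates $x\equiv r\pmod m$.

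*Proof.* (1)⇒(2). Fix $x,y,z$. For $|u|=n$, the words $xuyz^\omega$ and $x(uy)^\omega$ have cycles of size $O(n)$ that depend only on $n$. Expanding the bounded quantifiers of Lemma 4 puts both tests in $\mathrm{AC}^0$. Each $h$-class is a finite Boolean combination of tests, so it is also in $\mathrm{AC}^0$.

Suppose that $h(\Sigma^s)$ contains a group element of order $r>1$. Replace input bits $1$ and $0$ by words of length $s$ representing that element and the group identity. This puts counting modulo $r$ in $\mathrm{AC}^0$, contrary to [FSS, S].

(2)⇒(3). Over the alphabet $\Sigma^s$, the language $L$ is recognized by a finite aperiodic semigroup. It is therefore FO(<)-definable [P, T]. Relativize the defining sentence to multiples of $s$.

(3)⇒(1) follows from Theorem A. Condition (2) is plainly decidable. ∎

## 5. Proof of Theorem C

### 5.1 Finite variability is needed

Let $G$ be ℚ or ℝ, and let $M$ be $G$ or $G_{\ge0}$. Regard a set $A\subseteq G$ as a two-letter signal on $M$. We show that EL cannot express the following first-order property:

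> (∗) The signal has a least positive period $p$, and $p/3\in A$.

Given a closed EL formula $\psi$, choose a rational $p>0$ such that all constants of $\psi$ lie in $p\mathbb Z$. We use a generic predicate, in the spirit of Chatzidakis and Pillay [CP].

A *pattern* is a finite list of conditions $k_ix+b_i\in A$ or $k_ix+b_i\notin A$, with $k_i\in\mathbb Z\setminus\{0\}$ and $b_i\in G$. It is *consistent* if no two conditions of opposite sign have $k_i=k_j$ and $b_i-b_j\in p\mathbb Z$. Call $A$ *generic* if $A+p=A$ and every consistent pattern has a dense set of solutions.

**Existence.** There is a generic $A$ with $p/3\in A$ and $-p/3\notin A$. Begin by deciding these two cosets of $p\mathbb Z$. Enumerate, in order type $|G|$, all pairs consisting of a consistent pattern and a bounded nonempty open interval with rational endpoints.

At each stage, fewer than $|G|$ cosets have been decided. Exclude those $x$ in the interval for which some $k_ix+b_i$ lies in a decided coset. Also exclude those for which two expressions with different $k_i$ lie in the same coset. Each coset or pair excludes only finitely many points of the interval, so some $x$ remains. Decide the cosets of the $k_ix+b_i$ as the pattern demands. At the end, decide all remaining cosets arbitrarily.

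The set $-A$ is also generic. For $h\notin p\mathbb Z$, the pattern $x\in A$, $x+h\notin A$ is consistent. So both signals have least period $p$. Thus $A$ satisfies (∗) and $-A$ does not.

**Quantifier elimination.** On generic signals, a window-free formula evaluated at $y$ is equivalent to a Boolean combination of atoms

$$y+\ell(\bar x)\in A\qquad\text{and}\qquad\ell(\bar x)\in p\mathbb Z,\tag{4}$$

where each $\ell$ is a rational affine function not involving $y$.

To prove this, push displacements to the letters. By periodicity, all quantifiers may range over $G$. It suffices to eliminate $\exists x$ from a conjunction of literals of type (4), each involving $x$. After rescaling $x$, its coefficients are nonzero integers, and the conjunction is $p$-periodic in $x$.

If a positive literal $kx+\ell\in p\mathbb Z$ occurs, take the disjunction of the substitutions $x=(jp-\ell)/k$ for $0\le j<|k|$. Otherwise, the literals concerning $p\mathbb Z$ exclude only finitely many points in each bounded interval. By genericity, a solution then exists iff the $A$-literals form a consistent pattern. Consistency is a conjunction of conditions $\ell_i-\ell_j\notin p\mathbb Z$, in which $y$ has cancelled. Both cases preserve the form (4).

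**Removing windows.** Fix values for $\bar x$. The set of $y$ satisfying a Boolean combination of atoms (4) is empty or dense, because the pattern realized at any one solution is consistent. Hence, for window-free $\chi$, the formula $\Diamond_t\chi$ is equivalent on generic signals to $\exists x\,\chi_x$, with $x$ fresh. The dual holds for $\Box_t$.

Removing windows from the inside out turns $\psi$ into a window-free formula with no new constants. That formula is a first-order sentence about $(G/p\mathbb Z,+,0,A)$. The map $x\mapsto-x$ is an isomorphism onto the corresponding structure for $-A$. So $\psi$ does not distinguish the two signals and cannot express (∗). ∎

### 5.2 Windows are needed

For a prime $p$ and distinct $i,j<p$, take the word with $b$ at positions congruent to $i$ modulo $p$, with $c$ at those congruent to $j$, and with $a$ elsewhere. On these words, a window-free sentence becomes a formula $\theta(i,j)$ over $(\mathbb Z/p,+,1)$ that does not depend on $p$.

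If the sentence expressed $(\neg c)\,\mathsf U\,b$, we would have $\theta(i,j)\leftrightarrow\neg\theta(j,i)$ for all $i\ne j$ and all $p$. By compactness, this would also hold in an uncountable ℚ-vector space with a distinguished nonzero element $1$. There, choose $i,j$ so that $1,i,j$ are linearly independent. An automorphism fixes $1$ and swaps $i$ with $j$, a contradiction. ∎

### 5.3 Unboundedly many variables are needed

Rossman proved that, for fixed $k$, constant-depth circuits for $k$-clique on $n$ vertices need size $\Omega(n^{k/4})$ [R].

Given a graph on $\{1,\dots,n\}$, put $s_i=i+2ni^2$. The sum $s_i+s_j$ determines $i+j$ and $i^2+j^2$, and hence $\{i,j\}$. Let the proposition $V$ hold exactly at the $s_i$. Let $W$ hold exactly at the sums $s_i+s_j$ for edges $\{i,j\}$. Then
$$\exists x_1\cdots\exists x_k\Big(\bigwedge_iV_{x_i}\wedge\bigwedge_{i<j}W_{x_i+x_j}\Big)$$
says that the graph has a $k$-clique.

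The word is constant from some $N=O(n^3)$ onwards. By induction on formulas, truth is unchanged if evaluation points are capped at $N$ and variable values at $N+1$. A fixed formula with $r$ variable names therefore gives constant-depth circuits of size $O(N^{r+2})$, with one gate for each subformula, capped position and capped assignment. Rossman's bound forces $k\le12r+24$. ∎

Consequently, no finite set of future connectives defined by $\mathrm{FO}(<,+)$ sentences is expressively complete. By Theorem A each such connective is a closed EL formula, and nesting closed formulas needs no new variable names.

## 6. Timed words and space

When windows are open balls, lengths can be compared directly.

**Lemma 6.** Suppose that windows are open balls and that a closed formula $\chi$ holds exactly on a set $S\ne\emptyset$. Let $y$ be a point such that $\operatorname{dist}(y+z,S)$ takes every positive value as $z$ varies. Let $s,t$ be sums of norms of terms and nonnegative rationals. Then
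$$\forall z\,(\Diamond_{1+s}\chi\to\Diamond_{1+t}\chi)_z$$
holds at $y$ iff $s\le t$.

*Proof.* The formula $\Diamond_\rho\chi$ holds exactly at the points whose distance from $S$ is less than $\rho$. So the implication holds everywhere if $s\le t$. If $t<s$, it fails at distance $1+t$. ∎

We recall the setting of [Z, §8]. A timed word $w$ has timestamps $0=\tau_0\le\tau_1\le\cdots$, unbounded if $w$ is infinite. Its events are the points $e_i=(i,\tau_i)$. A proposition $\mathsf E$ holds exactly at the events, and other propositions hold only at events. There are two logics.

- $\mathrm{EL}_\lambda$ has point variables over $\mathbb N\times\mathbb R$ and rational constants. Its windows are balls for the metric $\lambda|i-j|+|r-s|$, where $\lambda>0$ is rational.
- *Rectangular EL* is interpreted over $\mathbb N\times\mathbb R_{\ge0}$, with windows $[i,i+k)\times[r,r+c)$. Parameters are pairs of terms. Integer variables may occur in both coordinates, and real variables in the second.

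Let
$$\mathfrak T(w)=(\mathbb R_{\ge0},<,+,1,\mathbb N,(R_p)_p),$$
where $R_p(i,r)$ says that $i\in\mathbb N$ and the proposition $p$, possibly $\mathsf E$, holds at $(i,r)$. Let $w^{(j)}$ be the suffix of $w$ from event $j$, shifted to start at time $0$.

**Theorem D.** From a first-order sentence $\varphi$ one can compute a closed $\mathrm{EL}_\lambda$ formula that holds at an event $e_j$ of a timed word $w$ iff $\mathfrak T(w^{(j)})\models\varphi$. The same is true for rectangular EL on infinite timed words. In both logics, future MTL with rational constants is definable uniformly at the events of all finite and infinite timed words.

At the origin, the converse translations are again given by the satisfaction clauses. In particular, the two geometries have equal expressive power at the origin of infinite timed words.

*Proof.* **Balls.** The distance from $e_j+(0,-r)$ to the set of events is continuous in $r$. It is zero at $r=0$ and tends to infinity. So Lemma 6 applies at $e_j$ with $\chi=\mathsf E$.

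Represent a number $r\ge0$ by any point of norm $r$. Lemma 6 defines $=$, $<$, $+$ and $1$ on these representatives. Moreover:

- $y$ has the form $(i,0)$ iff $\forall z\ \|y\|\le\|y+z\|$;
- $y$ has the form $(0,r)$ with $r\ge0$ iff $\exists z\ \|y+z\|=0$ and $\|y+(0,1)\|=\|y\|+1$.

Call such points horizontal and upward, respectively. A number $i$ lies in ℕ iff some horizontal point has norm $\lambda i$. This is expressible after clearing the denominator of $\lambda$. Finally, $R_p(i,r)$ holds iff $p_{y+z}$ holds for some horizontal $y$ of norm $\lambda i$ and some upward $z$ of norm $r$. Now translate $\varphi$ atom by atom.

**Rectangles.** On an infinite timed word, time terms $u,v$ are equal iff
$$\forall k\,\forall s\,\big(\mathsf E_{(k,u+s)}\leftrightarrow\mathsf E_{(k,v+s)}\big).$$
Indeed, unboundedness of the timestamps gives $k,s$ for which the left side holds, and each column contains just one event. Equality and addition define order. Integer variables define ℕ, and $p_{(k,r)}$ defines $R_p$.

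**MTL.** A future MTL formula at $e_j$ is a first-order property of $\mathfrak T(w^{(j)})$. This settles $\mathrm{EL}_\lambda$. For rectangles, the following translation of $\chi_1\mathsf U_I\chi_2$ works on finite and infinite words:
$$\exists k\ge1\ \exists z\,\big((\mathsf E\wedge\chi_2)_{(k,z)}\wedge\Box_{(k,z+1)}(\mathsf E\to\chi_1)\wedge J\big),$$
with the extra disjunct $\chi_2$ if $0\in I$. The window contains exactly the events $e_j,\dots,e_{j+k-1}$. The formula $J$ expresses $z\in I$, using $\mathsf E_{(k,c)}$ for $z=c$ and $\exists s\,\mathsf E_{(k,c+s)}$ for $z\ge c$. ∎

**Theorem E.** Let $k\ge2$. On interpretations of finitely many propositions by bounded sets, $\mathrm{EL}(\mathbb R^k)$ with Euclidean balls and rational constants is effectively equivalent to first-order logic over the real *field* with those sets as $k$-ary predicates.

*Proof.* The translation from EL is immediate. For the converse, let $\chi$ be the disjunction of the propositions. The empty interpretation is defined by $\forall x\,\neg\chi_x$, and truth in it is decidable by Tarski's theorem.

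In every other interpretation, Lemma 6 applies. We can therefore express equality $u=v$ by $\forall z\ \|u+z\|=\|v+z\|$. This gives subtraction, and then orthogonality $u\perp v$ by $\|u+v\|=\|u-v\|$.

Let $b_1,\dots,b_k$ be the standard basis. Each axis is defined by orthogonality to the other basis vectors. Represent a real $r$ by $rb_1$. For $i\ne1$, the point $rb_i$ is the unique $y$ on axis $i$ with $(rb_1-y)\perp(b_1+b_i)$. Multiplication is defined by
$$rs=t\iff(rb_1-b_2)\perp(sb_1+tb_2),$$
and order is defined using squares. The predicate for $p$ at $(r_1,\dots,r_k)$ is $p_x$ with $x=\sum_i r_ib_i$. ∎

## 7. Satisfiability in real time

A $\Sigma^2_1$ sentence has the form $\exists\mathcal X\subseteq\mathcal P(\mathbb N)\ \theta$, where $\theta$ belongs to second-order arithmetic with the additional predicate $\mathcal X$.

**Theorem F.** Satisfiability for $\mathrm{EL}(\mathbb R_{\ge0})$ over arbitrary signals is $\Sigma^2_1$-complete.

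*Proof.* For the upper bound, quantify existentially over a signal and a satisfaction relation obeying the semantic clauses. Both are coded by sets of reals.

For hardness, we first write an $\mathrm{FO}(<,+)$ sentence with unary predicates $N,S,B,X$.

- Require that $N\cap[0,1)=\{0\}$ and $N(x)\leftrightarrow N(x+1)$ for all $x$. Then $N=\mathbb N$.
- Require that $S\subseteq N$ is unbounded and contains $0$ and $1$, and that consecutive elements $x<y<z$ satisfy $x+z=2y+2$. Then $S$ is the set of squares. Now $y=x^2$ iff $y$ and $y+2x+1$ are consecutive in $S$, so multiplication on ℕ is definable. This device is classical; compare [H].
- For $r\in[0,1)$ and $n\in\mathbb N$, require $B(r)\leftrightarrow 2r\ge1$ and $B(n+1+r)\leftrightarrow B(n+r')$, where $r'$ is the fractional part of $2r$. Then $B(n+r)$ gives binary digit $n+1$ of $r$.

Let $r\in[0,1)$ code the set $\{n:B(2n+r)\}$. Every $Y\subseteq\mathbb N$ has the code $\sum_{n\in Y}2^{-2n-1}$. Require $X$ to agree on codes of the same set, and translate $\theta$ using codes for sets and $X$ for $\mathcal X$.

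The resulting sentence $\varphi$ is satisfiable iff the given $\Sigma^2_1$ sentence is true. Every model has $T=\emptyset$, because the set of squares is not ultimately periodic. So $\varphi$ has the same models as the EL formula $\psi_1$ of §3.5, whose correctness did not use finite variability. ∎

**Scope.** For rectangular windows on finite timed words, we have proved definability of MTL but not full first-order completeness. The questions in [Z] about decidable fragments and about existential formulas in dense time are not addressed here.
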